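\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Psh}{\mathscr{P}}
\newcommand{\sS}{s\mathcal{S}}
\newcommand{\op}{^{\mathit{op}}}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\mk}{\operatorname{Mk}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\colim}{\operatorname{colim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ceg}[thm]{Counterexample}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

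\begin{document}

\title{Homotopy theory without fibrant or cofibrant replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Classical homotopy theory inverts homotopy equivalences.  Abstract
  homotopy theory inverts weak equivalences, and recovers the
  classical picture only on fibrant and cofibrant objects.  We show
  that this difference can often be removed by a change of model.
  Every pointed presentable $\infty$-category is presented by a
  combinatorial simplicial model category in which \emph{every} object
  is both fibrant and cofibrant.  In particular, stable homotopy
  theory is the homotopy theory of a complete and cocomplete
  Kan-enriched category with respect to its homotopy equivalences, and
  there the bar and cobar constructions compute homotopy colimits and
  limits with no correction.  Without the simplicial enrichment, the
  same holds for a class of unpointed homotopy theories that includes
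  spaces, genuine $G$-spaces, and $\infty$-categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A category enriched over spaces comes with a homotopy theory for free.
Homotopies are paths in its hom-objects, the homotopy category is a
quotient, and every enriched functor respects the resulting
equivalences.  The homotopy theories of most interest, however, are
defined by inverting a larger class of weak equivalences.  The
elementary picture then survives only on a subcategory of ``good''
objects, such as CW complexes, which is not closed under limits and
colimits.  One therefore carries along a large supply of bad objects,
and replaces them by good ones whenever necessary.

In~\cite{shulman}, Shulman examines the relationship between these two
kinds of homotopy theory.  His main theorem says that the classical
bar construction is a derived functor of the weighted colimit, once it
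has been ``corrected'' by an objectwise replacement.  He also shows
that an enriched category with fibrant hom-objects needs no
replacements at all, provided that one inverts only its homotopy
equivalences~\cite[\S17]{shulman}.  This raises a basic question about
the role of homotopy in homotopy theory.  Is the need for replacement
a feature of, say, the homotopy theory of spectra, or only of the
models that we know?  In Quillen's language, is there a model for it in
which every object is both fibrant and cofibrant?

Either half of this condition can be arranged alone.  Every
combinatorial model category is Quillen equivalent to one whose
objects are all cofibrant, by work of Dugger~\cite{dugger}; see also
Ching and Riehl~\cite{cr}.  It is also Quillen equivalent to one whose
objects are all fibrant, by work of Bourke and Henry~\cite{bh}
extending that of Nikolaus~\cite{nikolaus}.  But neither kind of
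construction preserves the property achieved by the other.  Str\o m's
model structure on topological spaces~\cite{strom} does have both
properties, but it presents a much larger homotopy theory than that of
CW complexes.  Cutting it down to the right size, as in~\cite{cole},
brings back non-cofibrant objects.  Moreover, some homotopy theories
have no model with both properties (Counterexample~\ref{ceg}).

We prove that nevertheless the answer is yes, in considerable
generality.  Theorem~\ref{main} gives a combinatorial model category
with every object fibrant and cofibrant for each of the following.
\begin{itemize}
\item Any \emph{pointed} presentable $\infty$-category, such as
  pointed spaces, spectra, or any presentable stable
  $\infty$-category.  In this case the model category is simplicial.
\item Any presentable $\infty$-category that is \emph{local} in the
  sense of Definition~\ref{def:local}, such as spaces, genuine
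  $G$-spaces, or $\infty$-categories.
\end{itemize}
To our knowledge, such a model was not previously known for spaces or
for spectra.

The construction can be motivated as follows.
Following~\cite{nikolaus}, we can make all objects fibrant by
equipping them with operations that fill horns.  The cofibrant objects
are then the retracts of free algebras, so we would like a category of
free algebras that is closed under limits.  The characteristic
property of a free algebra is that a term can be read in only one way,
and this property \emph{is} inherited by limits, as in Mal'cev's
axiomatization of locally free algebras~\cite{malcev}.  We must exempt
constant terms, or the terminal object would be excluded.  But once we
do so, an infinite product of free algebras contains terms of infinite
depth,
\[x_0=m(x_1,a_0),\qquad x_1=m(x_2,a_1),\qquad\dots,\]
and so it is not free.  Instead of trying to remove these terms, we
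add further operations that solve such systems of equations whenever
there is no homotopical obstruction.  This supplies enough maps out of
the product to make it cofibrant.  The new operations produce new
infinite terms, so the process must be iterated.  Our main task is to
show that all this leaves the homotopy theory unchanged.

The paper falls into three parts.  In
\S\S\ref{sec:good}--\ref{sec:presheaves} we state the theorem and
choose a convenient presentation to start from.  The second part,
\S\S\ref{sec:marked}--\ref{sec:folding}, contains no homotopy theory.
It axiomatizes unique readability for operations whose values satisfy
equations, with one longer proof deferred to
Appendix~\ref{sec:products}.  In the third part,
\S\S\ref{sec:algebras}--\ref{sec:fibrant}, we construct the model
category, and in \S\ref{sec:uncorrected} we return to homotopy limits
and colimits.  We assume familiarity with model
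categories~\cite{hirschhorn} and locally presentable
categories~\cite{ar}.  The language of $\infty$-categories~\cite{htt}
is needed only to state the theorem and to prove
Lemma~\ref{presentation}.

\section{Models in which every object is good}\label{sec:good}

An $\infty$-category is \emph{pointed} if its initial object is
terminal.  Our unpointed hypothesis says that taking colimits creates
no new points.

\begin{defn}\label{def:local}
  A presentable $\infty$-category $\C$, with terminal object $1$, is
  \emph{local} if every map into its initial object is an equivalence,
  and for every small diagram $X$ in $\C$ the function
  \[\coprod_d\pi_0\C(1,X_d)\longrightarrow\pi_0\C(1,\colim X)\]
  is surjective.
\end{defn}

For example, the presheaves on any small $\infty$-category with a
terminal object form a local $\infty$-category.  This includes spaces,
and genuine $G$-spaces for a compact Lie group $G$.  The
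$\infty$-category of small $\infty$-categories is local as well.

\begin{thm}\label{main}
  Let $\C$ be a presentable $\infty$-category that is either pointed
  or local.  Then $\C$ is presented by a combinatorial model category
  $\M$ in which every object is both fibrant and cofibrant.  The weak
  equivalences of $\M$ are the homotopy equivalences, and its
  cofibrations are the regular monomorphisms.  If $\C$ is pointed,
  then $\M$ is a simplicial model category.
\end{thm}

By~\cite{dugger} and~\cite[A.3.7.7]{htt}, any combinatorial model
category presenting $\C$ is then connected to $\M$ by a zigzag of
Quillen equivalences.

Some hypothesis on $\C$ is necessary.  Obstructions of this sort have
been discussed by Barton and by Bourke and Henry (see~\cite{bh}), and
we claim no originality for the following one.

\begin{ceg}\label{ceg}
  Suppose that every object of $\M$ is fibrant and cofibrant, and that
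  $\Ho\M$ is the homotopy category of spaces under $S^0$.  If $V\to1$
  is a monomorphism in $\M$, then $V\cong V\times V$ by the diagonal,
  so $V$ receives at most one map from any object of $\Ho\M$.  A space
  under $S^0$ with this property is contractible.  Hence there is a
  map $1\to V$ in $\M$, and $V\cong1$.  Applying this to an equalizer,
  we see that any two maps $1\to X$ are equal.  But if $X$ is a circle
  under $S^0$, there are infinitely many maps $1\to X$ in $\Ho\M$.  So
  no such $\M$ exists.
\end{ceg}

\section{Presentations by presheaves}\label{sec:presheaves}

Fix $\C$ as in Theorem~\ref{main}.  For a small simplicially enriched
category $\G$, write $\Psh$ for the category of enriched functors
$\G\op\to\sS$ into simplicial sets, and $y(g)$ for the representables.
If $\G$ has a terminal object $*$ in the enriched sense, then a
\emph{point} $1\to X$ of a presheaf is a vertex of $X(*)$.  We call
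$X$ \emph{separated} if distinct points have disjoint images.

\begin{lem}\label{presentation}
  There are a $\G$ and a set of maps in $\Psh$ such that the left
  Bousfield localizations of the projective and injective model
  structures at this set present $\C$.  If $\C$ is local, we may
  assume that $\G$ has a terminal object and that
  \begin{enumerate}
  \item every representable is separated;
  \item no nonempty presheaf is weakly equivalent to $\emptyset$; and
  \item if $X\to R$ is a weak equivalence with $R$ fibrant, then every
    component of $R(*)$ contains the image of a point of $X$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Choose a small dense full subcategory $\mathscr A\subset\C$
  containing $1$.  Then $\C$ is an accessible localization of the
  presheaves on $\mathscr A$, so any locally Kan model $\G$ of
  $\mathscr A$ has the first property~\cite[5.5.1.1, A.3.7.6]{htt}.

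  Now let $\C$ be local.  We may delete the initial objects from
  $\mathscr A$.  This preserves density, since no other object maps to
  them, and so each presheaf $\C(-,X)$ is a right Kan extension from
  the remaining objects.  Choose a simplicial model category for $\C$
  with all objects cofibrant, and let $\G'$ be a full subcategory of
  fibrant objects that models $\mathscr A$ and contains the terminal
  object $*$.

  Let $H$ be the category obtained from the underlying category of
  $\G'$ by adding a new arrow $h\to g$ for each $h,g\neq*$ and each
  $p\colon *\to g$, and declaring this new arrow to be the composite
  $h\to*\to g$.  There is an evident full functor from $H$ to the
  underlying category of $\G'$.  Define a simplex of $\G(h,g)$ to be a
  simplex of $\G'(h,g)$ together with lifts of its vertices to
  $H(h,g)$.  Then $\G\to\G'$ is a trivial fibration on hom-objects,
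  $*$ is terminal in $\G$, and (1) holds by construction.

  A nonempty presheaf receives a map from a representable, which is
  not initial in $\C$; this gives (2).  For (3), the image of $X$ in
  $\C$ is the colimit of the objects $g$, indexed by the elements
  $x\in X(g)$.  By locality, any map from $1$ to this colimit is
  represented by $p^*x$ for some such $x$ and some $p\colon*\to g$.
\end{proof}

\begin{notn}
  In the local case we put $\E=\Psh$.  In the pointed case we let $\E$
  be the category of pointed objects of $\Psh$; then each object has
  exactly one point in $\E$, and we count it as separated.  In both
  cases we give $\E$ the localized injective model structure.  This is
  simplicial, its cofibrations are the monomorphisms, and its weak
  equivalences are closed under filtered colimits.  We write $K\odot
  X$ for the tensor with a simplicial set.

  In the pointed case, $\map(X,Y)$ denotes the simplicial mapping
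  space of $\E$.  In the local case, it denotes the \emph{discrete}
  simplicial set of maps from $X$ to $Y$, and all the simplicial sets
  $K$ in \S\S\ref{sec:algebras}--\ref{sec:attach} are understood to be
  discrete.  This lets us treat the two cases together.
\end{notn}

\begin{lem}\label{factor}
  In the local case, let $X\to R$ be a map with $R$ fibrant, such that
  every component of $R(*)$ contains the image of a point of $X$.
  Then it factors as a monomorphism that is bijective on points,
  followed by a weak equivalence.
\end{lem}
\begin{proof}
  Apply the small object argument to the inclusions
  $\partial\Delta^n\times y(g)\to\Delta^n\times y(g)$ for $n\ge1$, and
  to the inclusions $\coprod1\to y(g)$ of all the points of $y(g)$.
  We obtain $X\to X'\to R$, where the first map is a monomorphism and
  is bijective on points.  Since $X'(g)\to R(g)$ has the right lifting
  property with respect to $\partial\Delta^n\to\Delta^n$ for $n\ge1$,
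  it is a weak equivalence onto a union of components.  By homotopy
  extension, any map $y(g)\to R$ is homotopic to one taking all points
  into the image of $X$, and such a map lifts to $X'$.  So every
  component is reached.
\end{proof}

The weak equivalences form an accessible subcategory of the arrow
category of $\E$.  We may therefore fix a regular cardinal $\kappa$,
larger than $2^{\aleph_0}$ and the size of $\G$, such that every weak
equivalence is a $\kappa$-filtered colimit of weak equivalences
between presheaves with fewer than $\kappa$ simplices.

We will reduce questions about simplicial families of maps to
questions about functions by taking geometric realizations.  Write
$|K|$ for the underlying \emph{set} of the realization of $K$.  This
functor preserves colimits and finite limits and reflects
isomorphisms~\cite[ch.~III]{gz}.  For $X\in\E$, write $|X|$ for the
family of sets $|X(g)|$.

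\begin{lem}\label{realization}
  An element of $|\map(B,X)|$ is determined by the function
  $|B|\to|X|$ that it induces.  For $Z\subset X$, it lies in
  $|\map(B,Z)|$ if this function lands in $|Z|$.  The natural maps
  $|X^K|\to|X|^{|K|}$ and $|\lim X_k|\to\prod|X_k|$ are injective.
\end{lem}
\begin{proof}
  A simplex lies in a subcomplex as soon as the image of one of its
  interior points does.  Let $t$ be interior to $|\Delta^m|$.  Every
  simplex of $\Delta^m\times B(g)$ is a face of one that projects onto
  $\Delta^m$, and the latter has an interior point over $t$.  This
  proves the second statement.  Since realization preserves finite
  products, any two elements of a realization are represented by two
  $m$-simplices and a single interior point $t$.  The other statements
  now follow by applying the same observations to the diagonal
  subcomplex.
\end{proof}

\section{Marked sets}\label{sec:marked}

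We now set up the combinatorics, at the level of the sets $|X|$.  By a
\emph{carrier} we mean a family of sets indexed by the objects of
$\G$, together with a set of pairwise disjoint sections, called its
\emph{points}.  Maps of carriers preserve the indexing and take points
to points.  An element is \emph{constant} if it belongs to a point,
and a map is \emph{constant} if it factors through a point.  Thus
$|X|$ is a carrier for every separated $X\in\E$.

An operation will be described by an inclusion $A\subset B$ of
carriers; it is supposed to extend maps $A\to X$ to maps $B\to X$.  We
record which maps $B\to X$ are values of the operation by ``marking''
them.  The carrier $B$ may itself bear marks for earlier operations,
and these are the equations that the new operation solves.  The
following definitions are accordingly made together, by recursion on
the length of a well-ordered list of operations.

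\begin{defn}
  A \emph{signature} is an ordinal-indexed list of systems $A_j\subset
  B_j$ (Definition~\ref{def:system}) with $\emptyset\neq A_j\neq B_j$,
  each over the list of its predecessors.  We write $N_j=B_j\setminus
  A_j$.

  A \emph{marked set} is a carrier $X$ with a set of maps $B_j\to X$
  for each $j$, called the \emph{marks of index $j$}.  All constant
  maps must be marks, and $\sigma\rho$ must be a mark whenever
  $\sigma\colon B_j\to X$ is a mark and $\rho$ is a mark of $B_j$.
  Morphisms are maps of carriers that preserve marks.
\end{defn}

A mark is \emph{proper} if it is not constant.  A marked set over an
initial part of a signature is regarded as one over the whole
signature by adding only constant marks.  The \emph{inputs} and
\emph{outputs} of a mark of index $j$ are the elements of
\[\inp\sigma=\sigma(A_j)\qquad\text{and}\qquad\out\sigma=\sigma(N_j).\]
Two marks are \emph{parallel} if they have the same index $j$ and
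agree on $A_j$.  For proper marks, we write $\rho<\sigma$ if
$\rho=\sigma\rho_0$ for a proper mark $\rho_0$ of the domain of
$\sigma$.  For elements, we write $x\succ y$ if some proper mark has
$x$ as an output and $y$ as an input.

Given a function $f$ defined on $A_j$, let $\sim_f$ be the least
equivalence relation on $B_j$ that contains the kernel of $f$ and obeys
the following rule.
\begin{quote}
  If $\rho$ and $\rho'$ are proper marks of the same index $i$, and
  $\rho a\sim_f\rho'a$ for all $a\in A_i$, then $\rho p\sim_f\rho'p$
  for all $p\in N_i$.
\end{quote}
For a mark $\sigma$ we write $\sim_\sigma$ for the relation given by
$f=\sigma|_{A_j}$.  It consists of the identifications that are forced
by coincidences among the inputs of $\sigma$.

\begin{defn}
  A marked set is \emph{tidy} if it satisfies the following axioms.
  \begin{enumerate}
  \item[(M1)] No output of a proper mark is constant.
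  \item[(M2)] If two proper marks $\rho$ and $\sigma$ have a common
    output, then $\rho\le\sigma$ or $\sigma\le\rho$.
  \item[(M3)] The relation $\succ$ has no cycles.  In particular, no
    input of a proper mark is one of its outputs.
  \item[(M4)] The kernel of a proper mark $\sigma$ is contained in
    $\sim_\sigma$.
  \end{enumerate}
  It is \emph{regular} if in addition
  \begin{enumerate}
  \item[(M5)] parallel marks are equal.
  \end{enumerate}
\end{defn}

\begin{defn}\label{def:system}
  A \emph{system} is a regular marked set $B$ with a subcarrier $A$
  containing all its points, such that every proper mark of $B$ has
  all of its outputs, and at least one of its inputs, outside $A$.
\end{defn}

We define $\sim_f$ on any system as above.  We stress that $\succ$ may
have infinite descending chains.

The following consequences of the definitions will be used constantly.
In a tidy marked set, $<$ is transitive.  If $\rho<\sigma$, then
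$\rho$ has smaller index than $\sigma$, all outputs of $\rho$ are
outputs of $\sigma$, and \emph{some input of $\rho$ is an output of
  $\sigma$}.  Two marks of the same index with a common output are
equal: they are either both proper or both constant.  Finally, if
(M5) holds for indices less than that of a proper mark $\sigma$, then
the kernel of $\sigma$ obeys the rule above, and so is exactly
$\sim_\sigma$.

\begin{lem}\label{easy}
  \begin{enumerate}
  \item A filtered colimit of tidy marked sets is tidy.
  \item If $X\to Y$ is an injective morphism that reflects constant
    elements, and $Y$ is regular, then so is $X$.
  \item Let $A\subset B$ be a system, $Z$ a tidy marked set, and $A\to
    Z$ a map of carriers.  Then $Z\sqcup_AB$ is tidy, when marked by
    the images of the marks of $Z$ and $B$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For (1), a violation of one of (M1)--(M4) involves finitely many
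  marks and equations, and so occurs at some stage.  In the case of
  (M4) we use that ${\sim_\sigma}\subset{\sim_{g\sigma}}$ for any
  morphism $g$.  In (2), proper marks remain proper in $Y$, so the
  axioms are inherited.  In (3), the set $B\setminus A$ embeds
  disjointly from $Z$ and contains the outputs of all the proper marks
  coming from $B$.  This gives (M1), (M2) and (M4).  A chain for
  $\succ$ cannot leave $Z$, so a cycle would lie in $Z$ or in
  $B\setminus A$.
\end{proof}

\begin{prop}\label{products}
  Any product of regular marked sets is regular.
\end{prop}

Here a point or mark of the product is a family of points or marks of
the factors.  The proposition is not formal, because the conclusions
of (M2) and (M4) might hold for different reasons in different
factors.  We prove it in Appendix~\ref{sec:products}.

\section{Folding}\label{sec:folding}

The pushout in Lemma~\ref{easy}(3) need not be regular, since two
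marks of $B$ may become parallel in it.  We repair this by identifying
them, in a manner reminiscent of Stallings' folding of
graphs~\cite{stallings}.

Let $P$ be tidy, and let $\sigma\neq\sigma'$ be parallel proper marks
of index $i$ with the same kernel.  Their sets of outputs are
disjoint, and there is a bijection $s\colon\out\sigma\to\out\sigma'$
given by $s(\sigma p)=\sigma'p$.  The \emph{fold} of $\sigma$ and
$\sigma'$ is the quotient $P'$ of $P$ that identifies each $x$ with
$sx$, marked by the images of the marks of $P$.

\begin{lem}\label{fold}
  The fold $P'$ is tidy.
\end{lem}
\begin{proof}
  Axiom (M1) is clear.  A mark $\rho\le\sigma$ has the form
  $\sigma\rho_0$, where $\rho_0$ may be the identity.  We call
  $\sigma'\rho_0$ its \emph{twin}.  The twin has outputs $s(\out\rho)$
  and has the same image in $P'$ as $\rho$.  Marks $\rho\le\sigma'$
  have twins in the same way.

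  For (M2), suppose that the images of $\rho$ and $\rho'$ have a
  common output.  It suffices to show that they have representatives
  with a common output in $P$.  We may assume that there is an
  $x\in\out\rho\cap\out\sigma$ with $sx\in\out\rho'$.  If
  $\rho\le\sigma$ or $\rho'\le\sigma'$, we replace that mark by its
  twin.  Otherwise $\sigma<\rho$ and $\sigma'<\rho'$.  Then
  $\inp\sigma=\inp\sigma'$ contains an output $y$ of $\rho$ and an
  output $y'$ of $\rho'$, and it lies in the images of both $\rho$ and
  $\rho'$.  If neither $y$ nor $y'$ were a common output, we would
  have $y\succ y'\succ y$, which is impossible.

  For (M3), write $\equiv$ for the kernel of $P\to P'$.  We claim that
  if $x'\equiv x\succ y$, then there is a nonempty chain
  $x'\succ\dots\succ y'$ with $y'\equiv y$.  We may assume that
  $x'=sx$.  Let $x\in\out\rho$ and $y\in\inp\rho$.  If
  $\rho\le\sigma$, we use the twin of $\rho$.  Otherwise
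  $\sigma<\rho$, so some input $z$ of $\sigma'$ is an output of
  $\rho$, and $x'\succ z\succ y$.  This proves the claim.  A cycle
  through an element of $P'$ would therefore give a chain from each of
  its preimages to one of its preimages.  Since there are at most two
  preimages, $P$ would contain a cycle.

  For (M4), let $\bar\rho$ be the image of a proper mark $\rho$ of
  index $j$, and let $\bar\rho p=\bar\rho p'$.  By (M3) for $P'$ and
  (M4) for $P$, we need only consider the case when $p,p'\in N_j$,
  $\rho p=\sigma q$, and $\rho p'=\sigma'q$ for some $q\in N_i$.  Then
  $\rho$ shares outputs with both $\sigma$ and $\sigma'$, so
  $\sigma=\rho\sigma_0$ and $\sigma'=\rho\sigma_0'$ for proper marks
  $\sigma_0,\sigma_0'$ of $B_j$.  Axiom (M4) for $\rho$ gives
  $\sigma_0a\sim_\rho\sigma_0'a$ for all $a\in A_i$, and then
  \[p\sim_\rho\sigma_0q\sim_\rho\sigma_0'q\sim_\rho p'.\]
  Since ${\sim_\rho}\subset{\sim_{\bar\rho}}$, we are done.
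\end{proof}

\section{Marked presheaves and algebras}\label{sec:algebras}

We now repeat the definitions in $\E$, again by recursion.  Since a
face of a mark of $B$ may lie in $A$, we must this time allow $A$ to
have marks of its own.

\begin{defn}
  A \emph{theory} is an ordinal-indexed list of extensions $A_j\subset
  B_j$ (Definition~\ref{def:ext}) with $\emptyset\neq A_j\neq B_j$,
  each over the list of its predecessors.

  A \emph{marked presheaf} is a separated $X\in\E$ with simplicial
  subsets $\mk_jX\subset\map(B_j,X)$ that contain the constant maps
  and are contained in $\Hom(B_j,X)$.  Here $\Hom(X,Y)$ denotes the
  largest simplicial subset of $\map(X,Y)$ such that composition takes
  $\Hom(X,Y)\times\mk_iX$ into $\mk_iY$ for all $i$.  Its vertices are
  the \emph{morphisms} from $X$ to $Y$.
\end{defn}

A theory gives a signature $|A_j|\subset|B_j|$, where we mark $|B_j|$
by the elements of the sets $|\mk_iB_j|$, omitting the proper ones
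that land in $|A_j|$.  By Lemma~\ref{realization}, a marked presheaf
$X$ then gives a marked set $|X|$ with marks $|\mk_jX|$.  When we
speak of elements or marks of $X$, or call $X$ tidy or regular, we
refer to $|X|$.  We call $X$ \emph{bounded} if each element is an
output of fewer than $\kappa$ proper marks, and \emph{small} if it is
bounded and has fewer than $\kappa$ simplices.

\begin{defn}\label{def:ext}
  A subpresheaf $A$ of a regular marked presheaf $B$ is \emph{closed}
  if it contains every point that it meets, and the image of every
  proper mark that has an output in it.  We give it the marks
  $\mk_jB\cap\map(B_j,A)$.  A \emph{closed embedding} is an
  isomorphism onto a closed subpresheaf.

  We say that $A\subset B$ is an \emph{extension} if $A$ is closed,
  contains all the points of $B$, and contains the image of every mark
  whose inputs lie in it.  The marks that do not land in $A$ are
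  called \emph{new}.
\end{defn}

For an extension, $|A|\subset|B|$ is a system when given the new and
the constant marks, as the definition of a signature requires.  Unions
and intersections of closed subpresheaves are closed, and closed
embeddings compose.  The union of a chain of closed embeddings of
bounded regular marked presheaves is bounded and regular, and contains
each term as a closed subpresheaf.  In a bounded regular marked
presheaf, any set of fewer than $\kappa$ simplices lies in a small
closed subpresheaf.

The tensor $K\odot X$ is marked by the images of $K\times\mk_jX$ and
the constant maps, so that morphisms $K\odot X\to Y$ are maps
$K\to\Hom(X,Y)$.  Its marked set is a sum of $|K|$ copies of $|X|$: a
wedge in the pointed case, and a disjoint union in the local case.
Thus $K\odot X$ is regular or bounded if $X$ is.  For an extension
$A\subset B$ and $K_0\subset K$, we obtain an extension
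\begin{equation}\label{eq:corner}
  K\odot A\;\cup\;K_0\odot B\;\subset\;K\odot B.
\end{equation}

We now build the theory that we will use, in $\kappa$ rounds.  In each
round, we consider the extensions $A\subsetneq B$ over the theory
constructed so far for which $B$ is small and $A\to B$ is a weak
equivalence, and we append one from each isomorphism class to the
list.  (In the local case, $A$ is nonempty by
Lemma~\ref{presentation}(2).)  A small marked presheaf has fewer than
$\kappa$ proper marks, so their indices all appear before some round.
The resulting theory therefore has the following property.
\begin{enumerate}
\item[$(\ast)$] Each $B_j$ is small and each $A_j\to B_j$ is a weak
  equivalence.  Conversely, every extension $A\subsetneq B$ with these
  two properties is isomorphic to some $A_j\subset B_j$.
\end{enumerate}

\begin{defn}
  An \emph{algebra} is a bounded regular marked presheaf $X$ for which
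  each restriction map $\mk_jX\to\Hom(A_j,X)$ is an isomorphism.  We
  write $\M$ for the category of algebras.
\end{defn}

\begin{prop}\label{locpres}
  The category $\M$ is locally presentable, and the forgetful functor
  $\M\to\E$ preserves limits and $\kappa^+$-filtered colimits.  In the
  pointed case, $\M$ is cotensored over $\sS$.
\end{prop}
\begin{proof}
  Marked presheaves are the models of a Horn theory with arities less
  than $\kappa$, so they form a locally $\kappa$-presentable
  category~\cite[ch.~5]{ar}.  Its limits and $\kappa$-filtered
  colimits are preserved by the forgetful functor and by the functors
  $\mk_j$ and $\Hom(A_j,-)$.  By~\cite[2.48]{ar}, it suffices to show
  that algebras are closed under limits and $\kappa^+$-filtered
  colimits.  Only regularity and boundedness are at issue.

  For a limit, the injection $|\lim X_k|\to\prod|X_k|$ reflects
  constant elements, because the $X_k$ are separated.  So the limit is
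  regular by Proposition~\ref{products} and Lemma~\ref{easy}(2).  The
  proper marks with a given output $x$ have distinct indices, and they
  remain proper in any factor in which $x$ is nonconstant.  So the
  limit is bounded.  For a $\kappa^+$-filtered colimit, a failure of
  (M5) or of boundedness would occur at some stage, and the other
  axioms hold by Lemma~\ref{easy}(1).

  In the pointed case, give $X^K$ the marks $(\mk_jX)^K$.  Then
  $\Hom(Y,X^K)\cong\Hom(Y,X)^K$.  The argument for limits, applied to
  $|X^K|\to|X|^{|K|}$, shows that $X^K$ is an algebra.
\end{proof}

\section{Attaching extensions}\label{sec:attach}

Colimits in $\M$ can be very destructive, but we only need to
understand pushouts along closed embeddings.  The next result is the
reason that imposing so many strict equations does no homotopical
harm.

\begin{prop}\label{attach}
  Let $A\subset B$ be an extension, and let $f\colon A\to Z$ be a
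  morphism with $Z$ regular.  Then there is a pushout $Z[B]$ in the
  category of regular marked presheaves.  Its marked set is the
  quotient of $|Z|\sqcup_{|A|}|B|$ by $\sim_f$, and the quotient map
  \[Z\sqcup_AB\longrightarrow Z[B]\]
  from the pushout in $\E$ is a weak equivalence.
\end{prop}

In particular, $Z\to Z[B]$ is a closed embedding that is bijective on
points.  We single out a special case, which is used inductively in
the proof.  Suppose given a map $a\colon K\to\Hom(A_i,Z)$, together
with a lift to $\Hom(B_i,Z)$ over some $K_0\subset K$.  Write
$Z\langle K\rangle$ for the result of attaching to $Z$ the
extension~\eqref{eq:corner} formed from $A_i\subset B_i$.  Each new
mark has an input outside $|A_i|$ in its own copy of $|B_i|$, so no
identifications occur between different copies.  Hence
\begin{equation}\label{eq:blocks}
  |Z\langle K\rangle|\;=\;|Z|\;\sqcup
  \coprod_{k\in|K|\setminus|K_0|}N_i/{\sim_{a(k)}},
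  \qquad\text{where } N_i=|B_i|\setminus|A_i|.
\end{equation}
Moreover, \eqref{eq:corner} is in this case a trivial cofibration in
$\E$, so the proposition makes $Z\to Z\langle K\rangle$ a weak
equivalence.  Note that the new marks here all have index less than
$i$.

\begin{proof}[Proof of Proposition~\ref{attach}]
  We use induction on an ordinal $\gamma$ that exceeds the indices of
  all new marks of $B$.  Let $P_0=Z\sqcup_AB$, marked by the images of
  the marks of $Z$ and $B$.  It is tidy by Lemma~\ref{easy}(3).  We
  construct a transfinite sequence of tidy quotients $P_t$ of $P_0$,
  making only identifications that belong to $\sim_f$, and taking
  colimits at limit stages.

  Suppose that $P=P_t$ is not regular, and let $i$ be the least index
  at which (M5) fails.  Since $Z$ is regular and every new mark has an
  input outside $Z$, distinct parallel marks must both come from new
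  marks.  Thus $i<\gamma$.  Put $K=\mk_iP$ and $K_0=\mk_iZ$, and let
  $\bar K$ be the image of $K$ in $\Hom(A_i,P)$.  Then $K_0$ embeds in
  $\bar K$, and its preimage in $K$ is $K_0$.  Define $P_{t+1}$ to be
  the coequalizer of
  \[(K\times_{\bar K}K)\odot B_i\rightrightarrows P,\]
  marked by the images of the marks of $P$.

  On marked sets, this identifies all pairs of parallel marks of index
  $i$.  By minimality of $i$, each proper mark $\sigma$ of index $i$
  has kernel $\sim_\sigma$, so parallel marks have the same kernel.
  Folding one such pair is injective on the outputs of every mark of
  index $i$, so the other pairs remain parallel with equal kernels.
  Thus $|P|\to|P_{t+1}|$ is a transfinite composite of folds, and
  $P_{t+1}$ is tidy by Lemmas~\ref{fold} and~\ref{easy}(1).

  We claim that $P\to P_{t+1}$ is a weak equivalence.  Let $P^\circ$
  be obtained from $P$ by keeping only the constant marks in indices
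  $\ge i$; it is regular.  By the inductive hypothesis we may form
  $T=P^\circ\langle K\rangle$ and $\bar T=P^\circ\langle\bar
  K\rangle$, both relative to $K_0$, and the inclusions of $P$ into
  them are weak equivalences.  Hence so is the natural map $T\to\bar
  T$.  There is also an evaluation map $T\to P$,
  and~\eqref{eq:blocks} shows that $P_{t+1}$ is the pushout in $\E$ of
  \[P\longleftarrow T\longrightarrow\bar T.\]
  It suffices to show that this is an objectwise homotopy pushout.

  By~\eqref{eq:blocks}, (M2) and (M4), the map $T\to P$ is injective
  on the complement of $P$.  Fix an object of $\G$ and a simplicial
  degree, and consider the double mapping cylinder of the resulting
  span of sets.  This is a graph whose edges are simplices of $T$.  An
  edge belonging to $P\subset T$ is the only edge at its endpoint in
  $\bar T$.  Once these edges are deleted, each remaining edge is the
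  only one at its endpoint in $P$.  So the graph is a forest, and its
  projection to the pushout of sets is a weak equivalence.  The claim
  follows by taking diagonals of bisimplicial sets.

  Each step makes a proper identification, so the sequence ends at a
  regular marked presheaf $Z[B]$.  The map $P_0\to Z[B]$ is a
  transfinite composite of weak equivalences, hence a weak
  equivalence.  Every identification is forced in a regular target,
  which gives the universal property.  Every identification is also an
  instance of the rule defining $\sim_f$, and the final kernel obeys
  that rule, which gives the description of $|Z[B]|$.
\end{proof}

\begin{prop}\label{completion}
  Every bounded regular marked presheaf $Z$ has a universal morphism
  $Z\to LZ$ to an algebra.  It is a closed embedding, a weak
  equivalence, and bijective on points.  If $Z$ is closed in an
  algebra $Y$, then $LZ\to Y$ is a closed embedding.
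\end{prop}
\begin{proof}
  Fix $j$, and form $Z'=Z\langle K\rangle$ with $K=\Hom(A_j,Z)$ and
  $K_0=\mk_jZ$.  Enlarge $\mk_jZ'$ to the tautological copy of $K$ in
  $\Hom(B_j,Z')$.  This adds a mark $\tau_k$ for each
  $k\in|K|\setminus|K_0|$, whose outputs form the $k$th summand
  of~\eqref{eq:blocks}.  The other marks with outputs in that summand
  are those less than $\tau_k$.  The kernel of $\tau_k$ is
  $\sim_{\tau_k}$, and no other mark is parallel to it.  Its inputs
  lie in $Z$, which a chain for $\succ$ cannot leave, so it lies on no
  cycle.  Thus $Z'$ is still regular, and it is bounded because $B_j$
  is small.

  The map $Z\to Z'$ is a closed embedding, a weak equivalence, and
  bijective on points.  A morphism from $Z$ to an algebra extends
  uniquely to $Z'$.  Perform this step for each $j$ in turn, and
  repeat the whole process $\kappa$ times, taking unions at limit
  stages.  Since the $A_j$ are small, the result is the desired
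  algebra $LZ$.

  For the last statement, it suffices to show that if $Z$ is closed in
  $Y$, then $Z'\to Y$ is a closed embedding.  The image $\tau$ of
  $\tau_k$ in $Y$ does not land in $Z$, since $k\notin|K_0|$.  So it
  is proper and has no outputs in $Z$.  Its kernel is $\sim_\tau$, and
  different $k$ give marks with disjoint outputs.  Hence $Z'\to Y$ is
  injective.  Now let $\rho$ be a proper mark of $Y$ that shares an
  output with $\tau$.  If $\tau<\rho$, then an input of $\tau$ is an
  output of $\rho$.  Since $Z$ is closed, $\rho$ and $\tau$ would then
  land in $Z$, which is false.  So $\rho\le\tau$, and $\rho$ comes
  from a mark of $Z'$.
\end{proof}

\section{The model structure}\label{sec:model}

Call a morphism of $\M$ a \emph{weak equivalence} if it is one in
$\E$.  Let $I$ be a set of representatives for the maps $LA\to LB$,
where $A\subset B$ is an extension with $B$ small.  In the local case
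we add to $I$ the map $\emptyset\to1$.

The following observation will be used twice.  Let $Z$ be a closed
subalgebra of an algebra $Y$ that contains all its points, and let
$B\subset Y$ be closed.  Then $B\cap Z\subset B$ is an extension.
Moreover, $Z\cup B$ is regular, and each of its marks lands in $Z$ or
in $B$, so that
\begin{equation}\label{eq:union}
  Z\cup B\cong Z[B].
\end{equation}

\begin{lem}\label{cells}
  For a morphism of $\M$, it is equivalent to be a closed embedding, a
  relative $I$-cell complex, or a retract of one.  Pushouts in $\M$
  along closed embeddings are homotopy pushouts in $\E$.
\end{lem}
\begin{proof}
  A pushout of a map in $I$ has the form $X\to L(X[B])$ or $X\to
  L(X\sqcup1)$.  The colimit in $\M$ of a chain of closed embeddings
  is $L$ of its union.  So relative cell complexes are closed
  embeddings, by Propositions~\ref{attach} and~\ref{completion}.  It
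  is immediate from the definition that closed embeddings are stable
  under retracts.

  Conversely, let $Z\subsetneq Y$ be a closed subalgebra.  If some
  point of $Y$ is not in $Z$, then $Z\sqcup1$ is closed in $Y$.
  Otherwise, choose a small closed $B\subset Y$ not contained in $Z$;
  then $Z[B]$ is closed in $Y$ by~\eqref{eq:union}.  In either case,
  applying $L$ gives a larger closed subalgebra of $Y$, obtained from
  $Z$ by attaching one cell.  Continuing transfinitely, and applying
  $L$ to the union at limit stages, we exhaust $Y$.

  The last statement holds for the maps in $I$, because $A\to LA$,
  $B\to LB$, and $X\sqcup_AB\to L(X[B])$ are weak equivalences, as is
  $X\sqcup1\to L(X\sqcup1)$.  It passes to pushouts of these maps by
  the pasting law for homotopy pushouts.  It passes to transfinite
  composites because weak equivalences are closed under filtered
  colimits, and the map from a union to its completion is a weak
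  equivalence.
\end{proof}

\begin{prop}\label{model}
  There is a combinatorial model structure on $\M$ with the above weak
  equivalences, whose cofibrations are the closed embeddings.  Every
  object is cofibrant.  The forgetful functor $U\colon\M\to\Psh$ is a
  right Quillen equivalence to the localized projective model
  structure.  In the pointed case, $\M$ is a simplicial model
  category.
\end{prop}
\begin{proof}
  By Proposition~\ref{locpres}, $U$ has a left adjoint $F$.  In the
  pointed case $FX=L(X_+)$, and in the local case $FX=LX$ when $X$ is
  separated; here we give $X_+$ and $X$ only constant marks.  It
  follows from Lemma~\ref{presentation}(1) and
  Proposition~\ref{completion} that $F$ takes the generating
  projective cofibrations $\partial\Delta^n\times
  y(g)\to\Delta^n\times y(g)$ to closed embeddings.

  We apply Smith's theorem~\cite[1.7]{beke}.  It gives a model
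  structure on a locally presentable category, with generating
  cofibrations $I$, provided that
  \begin{itemize}
  \item the weak equivalences are accessible and accessibly embedded,
    are closed under retracts, and satisfy 2-out-of-3;
  \item maps with the right lifting property for $I$ are weak
    equivalences; and
  \item the $I$-cofibrations that are weak equivalences are closed
    under pushout and transfinite composition.
  \end{itemize}
  The first condition holds because $U$ is accessible.  The second
  holds because $U$ takes such maps to objectwise trivial fibrations.
  The third follows from Lemma~\ref{cells} and the description of
  colimits of chains in its proof.  The initial algebra is $1$ in the
  pointed case and $\emptyset$ in the local case.  It is closed in
  every algebra, by (M1), so all objects are cofibrant.

  In the local case, projectively cofibrant presheaves are separated,
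  since they are retracts of presheaves built by adding disjoint
  points and by monomorphisms that are bijective on points.  In the
  pointed case, $X\to X_+$ is a weak equivalence because
  $\emptyset\to1$ is.  So in both cases the unit $X\to UFX$ is a weak
  equivalence for cofibrant $X$, and $F$ preserves weak equivalences
  between cofibrant objects.  Hence $F$ is left Quillen for the
  projective model structure, whose generating trivial cofibrations
  have cofibrant domains, and then also for its
  localization~\cite[\S3.3]{hirschhorn}.  Since $U$ creates weak
  equivalences, the statement about the unit shows that we have a
  Quillen equivalence.

  In the pointed case, $\M$ is enriched by $\Hom$, is cotensored, and
  has tensors $K\otimes X=L(K\odot X)$.  The pushout product of
  $K_0\subset K$ with $LA\to LB$ is $L$ of the
  extension~\eqref{eq:corner}.  So pushout products of cofibrations
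  are cofibrations.  Since $K\odot X\to K\otimes X$ is a weak
  equivalence, $\otimes$ preserves weak equivalences in each variable.
  By 2-out-of-3, a pushout product of cofibrations is therefore
  trivial if either factor is.
\end{proof}

\section{Every algebra is fibrant}\label{sec:fibrant}

So far we have used only the first half of $(\ast)$.  The second half
says that the operations anticipate all the small trivial cofibrations
of the category that they define.

\begin{lem}\label{retract-points}
  A trivial cofibration $X\to Y$ in $\M$ that is bijective on points
  has a retraction.
\end{lem}
\begin{proof}
  Consider the pairs $(Z,r)$, where $Z$ is a closed subpresheaf of $Y$
  containing $X$, the inclusion $Z\to Y$ is a weak equivalence, and
  $r\colon Z\to X$ is a morphism restricting to the identity of $X$.
  By Zorn's lemma there is a maximal pair.  By
  Proposition~\ref{completion}, its $Z$ is a subalgebra.

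  Suppose that $Z\neq Y$, and choose a small closed $B^0\subset Y$ not
  contained in $Z$.  Write the map $Z\to Y$ as a $\kappa$-filtered
  colimit of weak equivalences between presheaves with fewer than
  $\kappa$ simplices.  The inclusion of $B^0\cap Z\to B^0$ into $Z\to
  Y$ factors through one of these, say $w^0$.  The image of $w^0$ lies
  in a small closed $B^1\supset B^0$.  Repeat this countably many
  times, and put $B=\bigcup B^n$.  Then $B$ is small and closed, and
  $B\cap Z\to B$ is a sequential colimit of the $w^n$, hence a weak
  equivalence.

  By $(\ast)$, the extension $B\cap Z\subset B$ is isomorphic to some
  $A_j\subset B_j$.  Since $X$ is an algebra, the restriction of $r$
  to $B\cap Z$ extends to a vertex of $\mk_jX$, and this is a morphism
  $B\to X$.  By~\eqref{eq:union}, $r$ extends to $Z\cup B$.  But $Z\to
  Z\cup B$ is a trivial cofibration in $\E$, so this contradicts
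  maximality.
\end{proof}

\begin{lem}\label{retract}
  Every trivial cofibration $X\to Y$ in $\M$ has a retraction.
\end{lem}
\begin{proof}
  Only the local case remains.  Choose a weak equivalence $Y\to R$ in
  $\E$ with $R$ fibrant, and let $V$ be the union of the points of $Y$
  that are not in $X$.  By Lemma~\ref{presentation}(3), each of these
  is homotopic in $R$ to a point of $X$.  Choosing such points gives a
  morphism $X\sqcup V\to X$ extending the identity.  Let $P$ be the
  pushout in $\M$ of
  \[X\longleftarrow L(X\sqcup V)\longrightarrow Y.\]
  The right-hand map is a closed embedding and is bijective on points,
  so it is a relative $I$-cell complex with no cells $\emptyset\to1$.
  Hence $X\to P$ is also a closed embedding and bijective on points.

  By Lemma~\ref{cells}, $P$ is a homotopy pushout of $X\leftarrow
  X\sqcup V\to Y$ in $\E$.  The chosen homotopies therefore give a map
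  $P\to R$ in $\E$ whose restriction to $X$ is a weak equivalence.  By
  Lemmas~\ref{presentation}(3) and~\ref{factor}, we can factor it as
  $P\to P'\to R$, where the first map is a monomorphism that is
  bijective on points and the second is a weak equivalence.  Give $P'$
  the marks of $P$.  Then $P'$ is bounded and regular, and $X\to LP'$
  is a trivial cofibration that is bijective on points.  It has a
  retraction by Lemma~\ref{retract-points}, and the composite $Y\to
  P\to LP'\to X$ is the map we want.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  We use the model category of Proposition~\ref{model}.  Given a
  trivial cofibration $Y\to Y'$ and a map $Y\to X$, the pushout of the
  former along the latter has a retraction by Lemma~\ref{retract}.  So
  the map extends to $Y'$, and every $X$ is fibrant.  Since every
  object is also cofibrant, the weak equivalences are the homotopy
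  equivalences.

  It remains to identify the cofibrations.  If two morphisms
  $f,g\colon Y\to Y'$ agree on an output of a mark $\sigma$, then
  $f\sigma=g\sigma$, since these marks have the same index and a
  common output.  The same holds for points, since $Y'$ is separated.
  So equalizers are closed embeddings.  Conversely, let $X$ be a
  closed subalgebra of $Y$.  In the union $Y\sqcup_XY$ of two copies
  of $Y$, any two marks that are parallel or share an output lie in
  the same copy, as does any chain for $\succ$.  So this union is
  bounded and regular, and $X$ is the equalizer of the two maps $Y\to
  L(Y\sqcup_XY)$.
\end{proof}

\section{Uncorrected homotopy limits and colimits}\label{sec:uncorrected}

In the pointed case, Theorem~\ref{main} can be stated without
mentioning weak equivalences, fibrations, or cofibrations.

\begin{cor}
  Every pointed presentable $\infty$-category is the homotopy coherent
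  nerve of a locally Kan simplicially enriched category $\M$ that has
  all small weighted limits and colimits.
\end{cor}
\begin{proof}
  The $\infty$-category of a simplicial model category is the coherent
  nerve of its subcategory of fibrant and cofibrant objects, which
  here is all of $\M$.
\end{proof}

Thus the $\sS$-homotopical categories of~\cite[\S17]{shulman}, whose
weak equivalences are dictated by the enrichment and whose
deformations are identities, already account for all pointed
combinatorial homotopy theories.  Every simplicial functor from $\M$
to a simplicial model category preserves weak equivalences, and so is
its own left and right derived functor.  For homotopy limits and
colimits we obtain the following.

\begin{cor}
  Let $\C$ be pointed, and let $\D$ be any small simplicially enriched
  category.  For diagrams $F\colon\D\to\M$ and weights $G$ of the
  appropriate variance, the bar construction $B(G,\D,F)$ and the cobar
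  construction $C(G,\D,F)$ preserve all objectwise weak equivalences
  in $G$ and $F$.  They are, respectively, a left derived functor of
  the weighted colimit and a right derived functor of the weighted
  limit.
\end{cor}
\begin{proof}
  By~\cite[\S\S13, 23]{shulman}, this holds in a simplicial model
  category after precomposing with an objectwise cofibrant or fibrant
  replacement of diagrams.  In $\M$ the identity is such a
  replacement.
\end{proof}

\begin{rem}
  The theorem has no symmetric monoidal refinement for spectra, for
  the reason found by Lewis~\cite{lewis}.  In a symmetric monoidal
  simplicial model whose unit is fibrant and cofibrant, the
  endomorphisms of the unit would form a commutative simplicial monoid
  with the homotopy type of $QS^0$.  But the components of $QS^0$ are
  not products of Eilenberg--Mac~Lane spaces.
\end{rem}

\begin{rem}
  Our results in the unpointed case are less complete.  Axiom (M1)
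  forbids an operation to produce a new point, and this is the reason
  for the hypothesis of locality.  We do not know exactly which
  unpointed presentable $\infty$-categories have a model with all
  objects fibrant and cofibrant; spaces over $BG$ are a test case.
  Nor do we know whether unpointed spaces have a \emph{simplicial}
  model of this kind.
\end{rem}

\appendix

\section{Proof of Proposition~\ref{products}}\label{sec:products}

We return to marked sets.  The proof needs a closer analysis of the
relations $\sim_f$.  Let $A\subset B$ be a system, and let $f\colon
A\to Z$ be a map to a carrier, which we give only constant marks.
Start with $P_0=Z\sqcup_AB$.  If $P_t$ is not regular, choose distinct
parallel marks $\sigma,\sigma'$ of least index.  They are proper and
have the same kernel $\sim_\sigma$, so we may let $P_{t+1}$ be their
fold.  Take colimits at limit stages.  All the $P_t$ are tidy, and the
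sequence ends at a regular marked set.  We call it a \emph{folding
  sequence} for $f$, and write $\pi_t\colon B\to P_t$ for the natural
maps.  The last of them, $\pi$, has kernel $\sim_f$.

For a proper mark $\rho$ of $P_t$, put
$S_t(\rho)=\pi_t^{-1}(\out\rho)$.  Define subsets $G^\alpha$ of
$S_t(\rho)$ by recursion on $\alpha$, as follows: $G^\alpha$ consists
of the outputs of those proper marks $\mu$ of $B$ for which
\[\pi_t\mu\le\rho\qquad\text{and}\qquad
\inp\mu\cap S_t(\rho)\subset\bigcup_{\beta<\alpha}G^\beta.\]
Let $G_t(\rho)$ be their union.  The \emph{rank} of $b\in G_t(\rho)$
is the least $\alpha$ with $b\in G^\alpha$, and a mark $\mu$ that puts
it there is a \emph{witness} for $b$.  The outputs of a witness have
rank at most that of $b$, and its inputs in $S_t(\rho)$ have smaller
rank.

\begin{lem}\label{ranks}
  We have $G_t(\rho)=S_t(\rho)$ for all $t$ and $\rho$.
\end{lem}
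\begin{proof}
  We use induction on the stage.  For $t=0$, we have $\rho=\pi_0\mu$
  and $S_0(\rho)=\out\mu$ for some $\mu$, which is a witness by (M3).

  Suppose that the lemma holds at stage $t$.  Let $t<u$, let $\rho$ be
  a proper mark of $P_t$ with image $\bar\rho$ in $P_u$, and let
  $\bar\rho\le\rho^*$.  If $\pi_t\mu\le\rho$, then $\pi_t$ takes each
  input of $\mu$ to an input or an output of $\rho$.  So induction on
  rank shows that
  \begin{equation}\label{eq:rank}
    \pi_t^{-1}(\inp\rho)\cap S_u(\rho^*)\subset G_u(\rho^*)
    \quad\Longrightarrow\quad S_t(\rho)\subset G_u(\rho^*).
  \end{equation}
  When $\rho^*=\bar\rho$, the intersection is empty by (M3).  Thus
  $S_t(\rho)\subset G_u(\bar\rho)$, which settles the limit stages.

  Now let $u=t+1$, with $P_u$ the fold of $\sigma$ and $\sigma'$.  If
  $\rho$ shares outputs with both of these marks or with neither, then
  $S_u(\bar\rho)=S_t(\rho)$.  So assume that it shares an output with
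  $\sigma$ only.  If $\rho\le\sigma$, then
  $S_u(\bar\rho)=S_t(\rho)\cup S_t(\rho')$, where $\rho'$ is the twin
  of $\rho$, and both sets lie in $G_u(\bar\rho)$.  If $\sigma<\rho$,
  then $S_u(\bar\rho)=S_t(\rho)\cup S_t(\sigma')$.  In this case
  \[\inp\sigma'=\inp\sigma\subset\inp\rho\cup\out\rho,\]
  so $\pi_t^{-1}(\inp\sigma')\cap S_u(\bar\rho)$ lies in $S_t(\rho)$,
  hence in $G_u(\bar\rho)$.  Applying~\eqref{eq:rank} to $\sigma'$ and
  $\bar\rho$ gives $S_t(\sigma')\subset G_u(\bar\rho)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{products}]
  Let $X=\prod X_k$.  An element or mark of $X$ is constant exactly
  when all its coordinates are.  This gives (M1), and (M5) holds
  coordinatewise.  If $x\succ y$ and the coordinate $y_k$ is
  nonconstant, then the mark responsible is proper in $X_k$.  So
  $x_k\succ y_k$, and $x_k$ is nonconstant too.  A cycle in $X$ would
  thus give a cycle in some factor, which proves (M3).

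  For the other two axioms, let $\tau$ be a proper mark of $X$ of
  index $j$.  Choose a factor $X_1$ in which its coordinate $\tau_1$
  is proper, and a folding sequence $\pi_t\colon B_j\to P_t$ for
  $\tau_1|_{A_j}$.  Then $\pi$ and $\tau_1$ have the same kernel.

  \smallskip\emph{Axiom (M2).}  Let $\rho$ be a proper mark of index
  $i\le j$ that shares an output with $\tau$.  We show by induction on
  $j$ that $\rho\le\tau$.  If $i=j$, the two marks agree in each
  coordinate.  So let $i<j$.  Then $\rho_1=\tau_1\rho_0$ for a proper
  mark $\rho_0$ of $B_j$, and the nonempty set
  $S=\tau^{-1}(\out\rho)$ is contained in $\pi^{-1}(\out\pi\rho_0)$.
  By Lemma~\ref{ranks}, we may choose $b\in S$ of least rank, with
  witness $\mu$.  Then $\mu$ has index at most $i$ and has no input in
  $S$.  The marks $\tau\mu$ and $\rho$ share the output $\tau b$, so
  $\tau\mu\le\rho$ by the inductive hypothesis.  If the inequality
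  were strict, an input of $\tau\mu$ would be an output of $\rho$, and
  $\mu$ would have an input in $S$.  Hence $\rho=\tau\mu<\tau$.  We
  now know that (M2) holds in every product of regular marked sets.

  \smallskip\emph{Axiom (M4).}  Call a pair $(b,b')$ in $B_j$
  \emph{bad} if $\tau b=\tau b'$ but $b\not\sim_\tau b'$, and suppose
  that bad pairs exist.  Each is identified by $\pi$, and none by
  $\pi_0$.  So the first stage at which a bad pair is identified is a
  successor $t+1$.  Let $P_{t+1}$ be the fold of $\sigma$ and
  $\sigma'$.  Then the set $D$ of bad pairs with
  \[\pi_tb\in\out\sigma\qquad\text{and}\qquad\pi_tb'=s(\pi_tb)\]
  is nonempty.  Rank the two entries of such a pair with respect to
  $\sigma$ and $\sigma'$ respectively.  Choose $(b,b')\in D$ whose
  pair of ranks is minimal in the product order, and let $\mu$ and
  $\mu'$ be witnesses for $b$ and $b'$.

  Let $Q$ be the carrier $P_t$, with only the constant marks and the
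  marks $\rho\le\sigma$.  It is regular, because $\sigma$ was chosen
  of least index.  Let $e$ be the retraction of the union of the
  images of $\sigma$ and $\sigma'$ onto the image of $\sigma$, given
  by $e\sigma'=\sigma$.  The proper marks
  \[(e\pi_t\mu,\ \tau\mu)\qquad\text{and}\qquad(e\pi_t\mu',\ \tau\mu')\]
  of $Q\times X$ have the common output $(\pi_tb,\tau b)$, so by (M2)
  they are comparable.  By symmetry we may assume that the first is at
  most the second.  Then there is a mark $\mu''\le\mu'$ of $B_j$, of
  the same index as $\mu$, such that
  \[\pi_{t+1}\mu''=\pi_{t+1}\mu\qquad\text{and}\qquad\tau\mu''=\tau\mu.\]

  Consider a pair $(\mu a,\mu''a)$ of corresponding inputs.  If it
  were bad, it would be identified by $\pi_{t+1}$ but not by $\pi_t$,
  and so would belong to $D$.  But then $\mu a$ would have smaller
  rank than $b$, while $\mu''a$, being a value of $\mu'$, would have
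  rank at most that of $b'$.  This contradicts minimality.  So $\mu
  a\sim_\tau\mu''a$ for all inputs.  Writing $b=\mu r$, we conclude
  that $b\sim_\tau\mu''r$.

  Finally, $\mu''r$ and $b'$ are identified by $\tau$ and by
  $\pi_{t+1}$.  They are both sent by $\pi_t$ into $\out\sigma'$, on
  which the fold is injective, so they are already identified by
  $\pi_t$.  Hence they do not form a bad pair, and
  $b\sim_\tau\mu''r\sim_\tau b'$.  This contradiction completes the
  proof.
\end{proof}

\end{document}
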